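# Convergence rates of Gibbs samplers for the multinomial probit model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gibbs sampler of McCulloch and Rossi (1994) is a standard way to fit the Bayesian multinomial probit model, but its rate of convergence has not been determined. We prove that, with three or more alternatives, this sampler is never geometrically ergodic, whatever the data, the design and the hyperparameters. The slow convergence affects identified parameters, and under mild conditions we find its exact polynomial order. We also prove that appending the rescaling step of Nobile (1998) always makes the sampler geometrically ergodic. The convergence bounds come from Poincaré-type inequalities that also apply to a hybrid scan chain, which refreshes the covariance matrix and then updates one randomly chosen block.

## 1 Introduction

The multinomial probit model is a basic model for discrete choice among correlated alternatives. Each of $n\ge1$ subjects selects one of the alternatives $0,1,\dots,d$, where $d\ge2$, according to
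$$
W_i\stackrel{\rm ind}{\sim}\mathrm N_d(X_i\beta,\Sigma),\qquad y_i=\arg\max_{0\le j\le d}W_{ij},\qquad W_{i0}:=0 .
$$
The $X_i$ are known $d\times p$ matrices, and the utilities $W_i$ are unobserved. We write $W$ for the $n\times d$ matrix with rows $W_i^T$. The likelihood is unchanged when $(\beta,\Sigma)$ is replaced by $(g\beta,g^2\Sigma)$ with $g>0$, so only scale-invariant quantities can be identified.

McCulloch and Rossi (1994) take independent priors $\beta\sim\mathrm N_p(\beta_0,V)$ and $\Sigma\sim\mathrm{IW}_d(\nu,\Psi)$. Here $V$ and $\Psi$ are positive definite, and $\nu>d-1$ so that the inverse Wishart prior is proper. They explore the posterior $\pi$ of $x=(W,\beta,\Sigma)$ with a Gibbs sampler that extends the one of Albert and Chib (1993); see Rossi, Allenby and McCulloch (2005) for applications. Nobile (1998) added a move along the unidentified direction.

---
One iteration:

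1. Draw each entry $W_{ij}$ in turn from its truncated normal full conditional.
2. Draw $\beta$ from its normal full conditional.
3. Draw $\Sigma$ from its inverse Wishart full conditional.
4. Replace $x$ by $g\cdot x:=(gW,g\beta,g^2\Sigma)$, with $g$ chosen by a Metropolis step or by an exact draw (see Section 2).

---

Let $G$ be the kernel given by steps 1–3, and let $\widetilde G$ be the kernel given by steps 1–4. Both chains are known to be ergodic. The usual justification of Monte Carlo standard errors requires more, namely a rate of convergence (Jones, 2004). As far as we know, no upper or lower bound on the rate has been proved for either chain. Our two results decide the question of geometric ergodicity for both.

**Proposition 1.** *For all data, designs and hyperparameters, and for either version of step 4, the operator $\widetilde G$ has norm less than one on the mean-zero functions in $L^2(\pi)$. Moreover, there are $\varrho<1$ and a finite function $C(x)$ such that*
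$$\|\widetilde G^t(x,\cdot)-\pi\|_{\rm TV}\le C(x)\varrho^t\quad\text{for every state $x$ and every $t\ge1$.}$$

To describe $G$, define
$$
\alpha_A(t)=\int|G^t(x,A)-\pi(A)|\,\pi(dx),\qquad \alpha(t)=\sup_A\alpha_A(t).
$$
Thus $\alpha(t)$ is twice the strong mixing coefficient of the stationary chain. For a geometrically ergodic chain, the prefactor in the total variation bound can be taken $\pi$-integrable (Nummelin and Tuominen, 1982), so $\alpha(t)$ decays geometrically.

**Proposition 2.** *Let $A$ be the event that the condition number of $\Sigma$ exceeds $L$, where $L$ is so large that $\pi(A)\le1/32$. The following bounds hold for some $c,C>0$ and all large $t$.*

1. *For all data, designs and hyperparameters,*
$$c\,t^{-(\nu-d+2)}\le\alpha_A(t)\le\alpha(t)\le C\,t^{-(\nu-d+1)/2}.$$
*In particular, $G$ is never geometrically ergodic.*

2. *If every alternative is chosen at least twice, $\nu>d$ and $\nu\ne2d-4$, then*
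$$c\,t^{-\gamma/2}\le\alpha_A(t)\le\alpha(t)\le C\,t^{-\gamma/2},\qquad \gamma:=\min\{\nu,\;2(\nu-d+2)\}.$$

The exponents do not improve with the sample size. The event $A$ is scale invariant, so the slow convergence cannot be removed by normalizing the output. Step 4 never changes an identified parameter, and yet it turns a polynomial rate for such a parameter into a geometric one. Proposition 1 yields a central limit theorem for every square integrable function (Gordin and Lifšic, 1978). In the setting of Proposition 2(2) we have $\gamma>2$, so $\alpha(t)$ is summable and $G$ still satisfies a central limit theorem for bounded functions (Jones, 2004).

The obstruction is easy to describe. The posterior gives polynomially small mass to states in which $W$ has size $R$ and its rows lie near a subspace containing no coordinate axis. At such states single entries move by amounts of order one, and about $R^2$ sweeps are needed to escape.

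Earlier convergence rate results for probit samplers treat binary responses, where there is no covariance matrix to estimate (Roy and Hobert, 2007; Chakraborty and Khare, 2017; Ascolani and Zanella, 2025). Recent work on latent variances concerns linear models with scalar scale parameters (Awadelkarim et al., 2026; de la Cruz and Humeniy, 2026). Papaspiliopoulos and Roberts (2008) showed that heavy tails can destroy the geometric ergodicity of Gibbs samplers in location hierarchies. General comparison theorems transfer a spectral gap between scans (Chlebicka, Łatuszyński and Miasojedow, 2025; Mak and Hobert, 2026; Kwon, Jones and Qin, 2026), but they need a gap to start from.

Our approach is related to that of Abrahamsen and Hobert (2017), who studied shrinkage models with random effects using the hybrid scan of Jung (2015). Their chain refreshes the latent scales and then updates one randomly selected block. It is reversible, it avoids deeply nested conditional expectations, and its selection probabilities do not affect geometric ergodicity. Our Poincaré inequality also applies to such a chain, with $\Sigma$ in the role of the latent scales, since we reduce a sweep of $nd+2$ dependent draws to moves of one block at a time. In place of their pointwise drift condition we use a drift inequality for densities, which is insensitive to the truncation of $W$.

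Our constants are not explicit. We do not treat samplers built on priors for the identified parameters, such as those of McCulloch, Polson and Rossi (2000) and Imai and van Dyk (2005).

Section 2 defines the chains. Sections 3 and 4 prove Propositions 1 and 2, using lemmas whose proofs are in the Appendices.

## 2 The Samplers

We write $|\cdot|$ for Euclidean and Frobenius norms, and $\|\cdot\|$ for $L^2$ norms. The constants $c,C>0$ may depend on the data, the prior and the algorithm, and may change from line to line. Put
$$\kappa=\nu+n>2,\qquad a=\nu-d+1>0,\qquad \rho(Y)=\det(I+Y^TY)^{-\kappa/2}.$$
For $z=(W,\beta)$, let $E=E(z)$ be the matrix with rows $(W_i-X_i\beta)^T$. Let $\phi$ be the prior density of $\beta$.

The data restrict $W$ to the open convex cone $\mathcal C=\{W:W_{iy_i}>W_{ij}\text{ for all }i\text{ and }j\neq y_i\}$. The state space consists of all $x$ with $W\in\mathcal C$ and $\Sigma$ positive definite. Set $s_{ij}=1$ if $y_i=j$ and $s_{ij}=-1$ otherwise. Then
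$$
W\in\mathcal C\ \text{ and }\ s_{ij}W'_{ij}\ge0\text{ for all }i,j\quad\Longrightarrow\quad W+W'\in\mathcal C. \tag{1}
$$
The posterior density is
$$
\pi(x)\propto I_{\mathcal C}(W)\,\phi(\beta)\det(\Sigma)^{-(\kappa+d+1)/2}e^{-\chi/2},\qquad \chi:=\operatorname{tr}[(\Psi+E^TE)\Sigma^{-1}].
$$
Hence $\Sigma\mid z\sim\mathrm{IW}_d(\kappa,\Psi+E^TE)$, and $\chi$ is a $\chi^2_{\kappa d}$ variable independent of $z$. The marginal density $\mu$ of $z$ satisfies
$$
c\,I_{\mathcal C}(W)\phi(\beta)\rho(E)\le\mu(z)\le C\,I_{\mathcal C}(W)\phi(\beta)\rho(E). \tag{2}
$$
The full conditional of $W_{ij}$ is a normal law with variance $\tau_j^2:=1/(\Sigma^{-1})_{jj}$, truncated to a half-line. Since $(\Sigma^{-1})_{jj}$ is conditionally a multiple of a $\chi^2_\kappa$ variable,
$$
\mathbb E[\tau_j^2\mid z]=(\kappa-2)^{-1}\min\{v^T(\Psi+E^TE)v:\ v_j=1\}. \tag{3}
$$

For step 4, the ratio $\pi(g\cdot x)/\pi(x)$ times the Jacobian of $x\mapsto g\cdot x$ equals
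$$
\Lambda(g,x)=g^{p-\nu d}\,\frac{\phi(g\beta)}{\phi(\beta)}\exp\Big\{\tfrac12(1-g^{-2})\operatorname{tr}(\Psi\Sigma^{-1})\Big\}. \tag{4}
$$
The Metropolis version proposes $g$ from a positive continuous density $q$ on $(0,\infty)$, and accepts with probability $\min\{1,\Lambda(g,x)q(1/g)/(g^2q(g))\}$. The exact version draws $g$ from the density proportional to $\Lambda(g,x)/g$, as in Liu and Wu (1999), and stays put on the null set $\{\beta=0\}$. In both cases the kernel $M$ of step 4 is self-adjoint on $L^2(\pi)$. In the exact case it is the conditional expectation given the orbit of $x$.

Call $\beta$ and each entry of $W$ a *block*. The Gibbs updates are orthogonal projections $P_1,\dots,P_\ell$ on $L^2(\pi)$, where $\ell=nd+2$ and $P_\ell$ updates $\Sigma$. So $G=P_1\cdots P_\ell$ and $\widetilde G=GM$. Define
$$
\mathcal D(f)=\sum_{b=1}^\ell\|f-P_bf\|^2,\qquad \mathcal S(f)=\|f\|^2-\|Mf\|^2 .
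$$

The *hybrid sampler* is a chain on $z$. It draws $\Sigma$ given $z$, then updates block $b$ with probability $r_b>0$ or applies $M$ with probability $r_0>0$, and then discards $\Sigma$. It is reversible with respect to $\mu$, and its Dirichlet form at $F\in L^2(\mu)$ is
$$
\sum_{b=1}^{\ell-1}r_b\|F-P_bF\|^2+r_0\langle F,(I-M)F\rangle\ \ge\ c\,\{\mathcal D(F)+\mathcal S(F)\},
$$
because $I-M^2\le2(I-M)$. We shall bound the right-hand side from below. The first lemma carries such bounds over to $G$ and $\widetilde G$.

**Lemma 1.** *Let $f\in L^2(\pi)$ and $F=P_\ell f$.*

1. *$\operatorname{Var}f\le\operatorname{Var}F+\mathcal D(f)$, $\ \mathcal D(F)\le C\mathcal D(f)$, and $\mathcal S(F)\le2\mathcal S(f)+2\mathcal D(f)$.*
2. *$\mathcal D(f)+\mathcal S(f)\le C(\|f\|^2-\|\widetilde G^*f\|^2)$. Also, $\mathcal D(f)\le C(\|f\|^2-\|Tf\|^2)$ for $T=G$ and $T=G^*$.*
3. *$\langle f,G^tf\rangle\ge\|f\|^2-2t\,\mathcal D(f)$ for all $t\ge1$.*

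Part (2) is the telescoping argument behind the comparison theorems cited above. Part (3) is a form of the union bound of Gao (2015) for products of projections.

## 3 Proof of Proposition 1

### 3.1 The drift inequality

Let $Z\sim\mu$. Independently, let $U$ be uniform on the unit cube $\{(W,\beta):0\le s_{ij}W_{ij}\le1,\ 0\le\beta_k\le1\}$. By (1), the point $\epsilon Z+U$ lies in $\mathcal C\times\mathbb R^p$ for every $\epsilon>0$.

**Lemma 2.** *There are $c_0,\epsilon_1>0$ and a bounded set $\mathsf K$ such that, for all $\epsilon\in(0,\epsilon_1]$, the density of $\epsilon Z+U$ is at most $c_0(\epsilon^a+I_{\mathsf K})\,\mu$.*

**Remark 1.** The constraint $W\in\mathcal C$ enters only through $c_0$, which is free of $\epsilon$. We can therefore absorb it by taking $\epsilon$ small. The exponent $a$ is positive exactly when the prior is proper.

Fix $\epsilon_0>0$ with $2\epsilon_0\le\min\{\epsilon_1,1/2\}$ and $c_0(2\epsilon_0)^a\le1/4$. From now on $\varepsilon$ is uniform on $[\epsilon_0,2\epsilon_0]$ and independent of $(Z,U)$. Lemma 2 gives, for every $F\in L^2(\mu)$,
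$$
\|F(\varepsilon Z+U)\|^2\le\tfrac14\|F\|^2+c_0\int_{\mathsf K}F^2\,d\mu. \tag{5}
$$

### 3.2 Bounds on the cost of the moves

The passage from $Z$ to $\varepsilon Z+U$ can be assembled from moves of the hybrid sampler.

**Lemma 3.** *For every $F\in L^2(\mu)$:*

1. *there is a number $c_F$ with $\int_{\mathsf K}(F-c_F)^2d\mu\le C\mathcal D(F)$;*
2. *$\|F(\varepsilon Z)-F(\varepsilon Z+U)\|^2\le C\mathcal D(F)$;*
3. *$\|F(Z)-F(\varepsilon Z)\|^2\le C\mathcal S(F)$;*
4. *$\|\{F(Z)-F(\varepsilon Z)\}I(|Z|\le R)\|^2\le CR^2\mathcal D(F)$ for all $R\ge1$.*

*The constant $C$ does not depend on $F$ or $R$.*

The next lemma allows us to start the chain at any point.

**Lemma 4.** *There is $\delta\in(0,1)$ such that, for every state $x$, the law $G(x,\cdot)$ has a density with respect to $\pi$ that belongs to $L^{1+\delta}(\pi)$.*

### 3.3 The final step

Apply (5) to $F-c_F$. By the triangle inequality and parts (1) and (2) of Lemma 3,
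$$
\|F-c_F\|\le\|F(Z)-F(\varepsilon Z)\|+\tfrac12\|F-c_F\|+C\mathcal D(F)^{1/2}.
$$
Therefore
$$
\operatorname{Var}F\le C\big\{\mathcal D(F)+\|F(Z)-F(\varepsilon Z)\|^2\big\}. \tag{6}
$$
By Lemma 3(3), $\operatorname{Var}F\le C\{\mathcal D(F)+\mathcal S(F)\}$. This is a Poincaré inequality for the hybrid sampler, for every choice of selection probabilities. Parts (1) and (2) of Lemma 1 now give
$$\|f\|^2\le C(\|f\|^2-\|\widetilde G^*f\|^2)$$
for all mean-zero $f\in L^2(\pi)$. Hence $\widetilde G^*$ and $\widetilde G$ have norm $\varrho_0<1$ on such functions.

The operator $f\mapsto(\widetilde G^*)^tf-\int f\,d\pi$ has norm at most $2$ on $L^1(\pi)$ and at most $\varrho_0^t$ on $L^2(\pi)$. By the Riesz–Thorin theorem, its norm on $L^{1+\delta}(\pi)$ is at most $C\varrho^t$ for some $\varrho<1$. The density of $\widetilde G(x,\cdot)$ lies in $L^{1+\delta}(\pi)$, by Lemma 4 and because $M$ is a contraction on that space. Applying the operator to this density proves Proposition 1. ∎

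## 4 Proof of Proposition 2

### 4.1 The upper bounds

Without step 4, the rate is governed by the tail of $\mu$.

**Lemma 5.** *For $R\ge1$ we have $\mu(|z|>R)\le CR^{-a}$. If every alternative is chosen at least twice and $\nu\ne2d-4$, then $\mu(|z|>R)\le CR^{-\gamma}$.*

Suppose that $\mu(|z|>R)\le CR^{-\theta}$. If $|f|\le2$, then (6), Lemma 3(4) and Lemma 1(1) give
$$
\operatorname{Var}f\le C\{R^2\mathcal D(f)+R^{-\theta}\}\qquad\text{for all }R\ge1.
$$
This is a weak Poincaré inequality, and we use it in the standard way (Röckner and Wang, 2001). Let $f$ also have mean zero, let $T$ be $G$ or $G^*$, and put $u_t=\|T^tf\|^2\le4$. By Lemma 1(2), there is $C_1\ge2$ with
$$u_t\le C_1R^2(u_t-u_{t+1})+C_1R^{-\theta}.$$
As long as $u_t>0$, take $R=(2C_1/u_t)^{1/\theta}$ to get $u_{t+1}\le u_t-cu_t^{1+2/\theta}$. Thus $u_{t+1}^{-2/\theta}\ge u_t^{-2/\theta}+c$, and $u_t\le Ct^{-\theta/2}$.

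For an event $B$, let $h=I_B-\pi(B)$, and let $f$ be $\operatorname{sign}(G^th)$ minus its mean. With $k=\lfloor t/2\rfloor$,
$$
\alpha_B(t)=\langle f,G^th\rangle\le\|(G^*)^kf\|\,\|G^{t-k}h\|\le Ct^{-\theta/2}.
$$
Lemma 5 now gives both upper bounds.

### 4.2 The test functions

Call a nonzero matrix $W^0$ in the closure of $\mathcal C$ a *trap* if its row space contains none of the standard basis vectors $e_1,\dots,e_d$. Its rank $m$ then satisfies $1\le m<d$. We use two traps.

*The first trap* is $W^0=u\mathbf 1^T$, where $u_i=-1$ if $y_i=0$ and $u_i=1$ otherwise. It has rank one.

*The second trap* requires $d\ge3$. Take distinct unit vectors $v_0,\dots,v_d\in\mathbb R^2$ and set $W^0_{ij}=(v_j-v_0)^Tv_{y_i}$. Since $v_j^Tv_{y_i}$ is uniquely maximized at $j=y_i$, we have $W^0\in\mathcal C$. The rows lie in the space $\{((v_j-v_0)^Tw)_{j=1}^d:w\in\mathbb R^2\}$, so $m\le2$. If this space contained $e_j$, the $d\ge3$ points $v_k$ with $k\ne j$ would be collinear, which is impossible on a circle.

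Given a trap and a small fixed $\eta>0$, define
$$
\mathsf B_R=\{W:|W-RW^0|\le\eta R\},\qquad f_R=\Big(1-\frac{|W-RW^0|}{\eta R}\Big)_+,\qquad J_R=\sum_{j=1}^d\mathbb E[\tau_j^2;\,W\in\mathsf B_R].
$$
A normal law with variance $\tau^2$, truncated to an interval, satisfies $\operatorname{Var}f\le\tau^2\,\mathbb E[(f')^2]$ (Brascamp and Lieb, 1976). Since $f_R$ depends only on $W$, it follows that
$$
\mathcal D(f_R)\le CR^{-2}J_R. \tag{7}
$$

**Lemma 6.** *Let $\eta$ be sufficiently small. The following hold for all large $R$.*

1. *For every trap, $J_R\le CR^{-m(\nu-d+m)}$.*
2. *For every trap in $\mathcal C$, $\|f_R\|^2\ge cR^{-m(\nu-d+m)}$.*
3. *For the first trap, $\|f_R\|^2\ge cR^{-\nu}$.*
4. *For the first trap, $J_R\le CR^{-\nu}$, provided every alternative is chosen and $\nu>\max\{d,2d-4\}$.*

### 4.3 The final step

Suppose that a trap satisfies, for some $\theta,\omega>0$ and all large $R$,
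$$
\|f_R\|^2\ge cR^{-\theta}\qquad\text{and}\qquad R^{-2}J_R\le CR^{-\omega}\|f_R\|^2. \tag{8}
$$
We claim that $\alpha_A(t)\ge ct^{-\theta/\omega}$ for large $t$.

First we show that $f_R$ is concentrated on $A$. On $A^c$,
$$|E|^2\le\lambda_{\max}(\Sigma)\,\chi\le L\tau_1^2\chi .$$
On $\mathsf B_R$, either $|\beta|\ge cR$ or $|E|\ge cR$. Choose $k_0$ with $\mathbb P(\chi>k_0)\le1/32$. On $A^c\cap\{W\in\mathsf B_R\}$, we must then have $\chi>k_0$, or $|\beta|\ge cR$, or $\tau_1^2\ge cR^2$. The independence of $\chi$ and $z$, the bound (2) and Markov's inequality give
$$
\|f_RI_{A^c}\|^2\le\tfrac1{32}\|f_R\|^2+Ce^{-cR^2}+CR^{-2}J_R .
$$
By (8), this is at most $\frac1{16}\|f_R\|^2$ for large $R$.

Now take $R=C_2t^{1/\omega}$, with $C_2$ so large that (7) and (8) give $2t\mathcal D(f_R)\le\frac12\|f_R\|^2$. Write $f=f_R$, and let $(x_t)$ be the stationary chain with kernel $G$. By Lemma 1(3),
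$$
\mathbb E[f(x_0)f(x_t)I_A(x_t)]\ge\langle f,G^tf\rangle-\|f\|\,\|fI_{A^c}\|\ge\tfrac14\|f\|^2 .
$$
The Cauchy–Schwarz inequality then gives $\mathbb E[f(x_0)^2I_A(x_t)]\ge\|f\|^2/16$. Since $f^2\le1$ and $\pi(A)\le1/32$,
$$
\alpha_A(t)\ge\langle f^2,G^tI_A-\pi(A)\rangle\ge\|f\|^2/32\ge ct^{-\theta/\omega},
$$
as claimed. Lemma 6 verifies (8) in the following cases.

| Case | Trap | Parts of Lemma 6 | $\theta$ | $\omega$ |
|---|---|---|---|---|
| $d=2$ | first | (1), (3) | $\nu$ | $1$ |
| $d\ge3$ | second | (1), (2) | $m(\nu-d+m)\le2(\nu-d+2)$ | $2$ |
| every alternative chosen, $\nu>\max\{d,2d-4\}$ | first | (3), (4) | $\nu$ | $2$ |

The first two rows prove the lower bound in part (1) of the proposition. When $\nu<2d-4$, that bound is already $ct^{-\gamma/2}$. When $\nu>2d-4$, the third row gives the lower bound in part (2). This proves Proposition 2. ∎

**Remark 2.** Proposition 1, the upper bound in Proposition 2(1), and parts (1) and (2) of Lemma 6 use only that $\mathcal C$ is an open convex cone satisfying (1) for some signs. They therefore apply to the multivariate probit sampler of Edwards and Allenby (2003), where $\mathcal C$ is an orthant. Suppose there is a sign vector $\sigma\in\{\pm1\}^d$ such that neither $\sigma$ nor $-\sigma$ is an observed response pattern, as must happen when $n<2^{d-1}$. Then the hyperplane $\sigma^\perp$ meets every observed orthant, so $\mathcal C$ contains a trap. In that case the sampler is not geometrically ergodic, and it becomes so once step 4 is added.

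# Appendices

## A Preliminary results

For $n\times d$ matrices $Y$ and $Y'$,
$$
I+Y^TY\preceq2(1+|Y-Y'|^2)(I+Y'^TY'). \tag{A1}
$$
So a bounded shift changes $\rho$ by a bounded factor. Together with (2), this also gives
$$
\mu(z)\le C(1+|\beta|)^{\kappa d}\phi(\beta)\rho(W)I_{\mathcal C}(W), \tag{A2}
$$
and shows that the marginal density of $W$ is within constant factors of $\rho I_{\mathcal C}$. For $0\le t\le1$ we have $\rho(tY)\ge\rho(Y)$. By convexity of $-\log\phi$, we also have $\phi(t\beta)\ge c\,\phi(\beta)$.

We use the following fact about the matrix $t$ distribution (Gupta and Nagar, 2000, Chapter 4).

> **(T)** If $\lambda-k-l+1>0$, then $\det(I+\Xi^T\Xi)^{-\lambda/2}$ is integrable over $\mathbb R^{k\times l}$. After normalization, each entry of $\Xi$ is a multiple of a Student variable with $\lambda-k-l+1$ degrees of freedom.

Let $Y=(Y_1\ Y_2)$ be $n\times d$, where $Y_1$ has $m$ linearly independent columns. Choose an orthogonal matrix $(O_1\ O_2)$, measurably in $Y_1$, such that $O_1$ spans the column space of $Y_1$. Write
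$$Y_2=O_1\Delta+O_2\Xi,\qquad \Delta\in\mathbb R^{m\times(d-m)},\quad\Xi\in\mathbb R^{(n-m)\times(d-m)}.$$
Then $dY=dY_1\,d\Delta\,d\Xi$. Taking a Schur complement in $Y^TY+\operatorname{diag}(0,\epsilon^2I)$ gives
$$
\det(\epsilon^2I+Y^TY)\ge\det(Y_1^TY_1)\det(\epsilon^2I+\Xi^T\Xi). \tag{A3}
$$
Empty matrices are treated with the usual conventions. For this $\Xi$ and $\lambda=\kappa$, the degrees of freedom in (T) are $a+2m$.

The last preliminary result is a path comparison in the spirit of Diaconis and Saloff-Coste (1993).

**Lemma 7.** *Let $Z_0,\dots,Z_l$ be random points and let $\mathcal A$ be an event with $\mathbb P(Z_i\in\cdot\,,\mathcal A)\le k\mu$ for each $i$. Suppose that, on $\mathcal A$, the points $Z_{i-1}$ and $Z_i$ differ only in a prescribed block $b_i$ and are at distance at most $r$. Then*
$$\|\{F(Z_0)-F(Z_l)\}I_{\mathcal A}\|\le C(r)\,l\,\{k\mathcal D(F)\}^{1/2}.$$

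*Proof.* By the triangle inequality we may assume $l=1$. Put $S_i=\Psi+E(Z_i)^TE(Z_i)$. By (A1), there is $c_1=c_1(r)\ge1$ with $S_1\preceq c_1S_0$ and $S_0\preceq c_1S_1$ on $\mathcal A$.

Draw $\Sigma\sim\mathrm{IW}_d(\kappa,c_1S_0)$. Its density is at most $c_1^{\kappa d}$ times that of $\mathrm{IW}_d(\kappa,S_i)$, for $i=0,1$. Hence, on $\mathcal A$, both $(Z_0,\Sigma)$ and $(Z_1,\Sigma)$ have laws bounded by $c_1^{\kappa d}k\pi$. The function $P_{b_1}F$ does not depend on block $b_1$, so it has the same value at these two points. Consequently
$$\|\{F(Z_0)-F(Z_1)\}I_{\mathcal A}\|\le2(c_1^{\kappa d}k)^{1/2}\|F-P_{b_1}F\|. \qquad∎$$

## B Proofs of the lemmas

### B.1 Proof of Lemma 1

(1) The functions $f\mapsto\|f-P_bf\|$ and $f\mapsto\mathcal S(f)^{1/2}=\langle f,(I-M^2)f\rangle^{1/2}$ are seminorms bounded by $\|f\|$. All three claims follow from this and from $\|f-F\|^2\le\mathcal D(f)$.

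(2) Put $f_0=f$ and $f_b=P_bf_{b-1}$. Then
$$
D:=\|f\|^2-\|\widetilde G^*f\|^2=\sum_{b=1}^\ell\|f_{b-1}-f_b\|^2+\mathcal S(f_\ell).
$$
Since $f_b$ is in the range of $P_b$, we have $\|f-P_bf\|\le\|f-f_b\|\le(\ell D)^{1/2}$. Also, $\mathcal S(f)^{1/2}\le D^{1/2}+(\ell D)^{1/2}$. This proves the first claim. The same argument with $M=I$, and with the projections in either order, proves the second.

(3) Let $f_0=f,f_1,\dots,f_{t\ell}=G^tf$ be obtained by applying the projections in turn, and let $P_{(i)}$ be the $i$th one applied. Put $D=\langle f,f-G^tf\rangle\ge0$ and $h_i=f_{i-1}-f_i=(I-P_{(i)})f_{i-1}$. Then
$$\sum_i\|h_i\|^2=\|f\|^2-\|G^tf\|^2=2D-\|f-G^tf\|^2\le2D .$$
Hence $D=\sum_i\langle(I-P_{(i)})f,h_i\rangle\le\{t\mathcal D(f)\}^{1/2}(2D)^{1/2}$, so $D\le2t\mathcal D(f)$. ∎

### B.2 Proof of Lemma 2

Take $r\ge1$ so large that $|E(U)|$ and the norm of the $\beta$-part of $U$ are always at most $r$. The map $(W,\beta)\mapsto(E,\beta)$ has unit Jacobian. By (2), the density of $\epsilon Z+U$ at $z\in\mathcal C\times\mathbb R^p$ is therefore at most $C\,\Phi_1\Phi_2$, where
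$$
\Phi_1=\int_{|Y-E|\le r}\epsilon^{\nu d}\det(\epsilon^2I+Y^TY)^{-\kappa/2}\,dY,\qquad \Phi_2=\int_{|\epsilon\beta'-\beta|\le r}\phi(\beta')\,d\beta' .
$$

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $E$, and let $m$ be the number that are at least $2r$. Multiplying on the right by an orthogonal matrix, we may assume that $E$ has orthogonal columns of decreasing length. Split $Y$ after its $m$th column. If $|Y-E|\le r$, then the $j$th singular value of $Y_1$ is at least $\sigma_j/2$. Thus
$$\det(Y_1^TY_1)\ge c\det(I+E^TE).$$
The matrix $Y_1$ ranges over a ball of radius $r$, and so does $\Delta$ when $Y_1$ is fixed. By (A3), (T) and scaling in $\Xi$,
$$
\Phi_1\le C\rho(E)\,\epsilon^{\nu d}\,\epsilon^{(d-m)(n-m-\kappa)}=C\epsilon^{m(\nu-d+m)}\rho(E).
$$
So, for $\epsilon\le1$, we always have $\Phi_1\le C\rho(E)$. If $|E|>2r\sqrt d$, then $m\ge1$ and $\Phi_1\le C\epsilon^a\rho(E)$.

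If $|\beta|\le2r$, then $\Phi_2\le1\le C\phi(\beta)$. If $|\beta|>2r$, then $|\beta'|\ge|\beta|/(2\epsilon)$ on the domain of integration. For $\epsilon$ below some $\epsilon_1\le1$, this gives $\Phi_2\le Ce^{-c|\beta|^2/\epsilon^2}\le C\epsilon^a\phi(\beta)$.

The lemma follows from (2), with $\mathsf K=\{z:|E|\le2r\sqrt d,\ |\beta|\le2r\}$. ∎

### B.3 Proof of Lemma 3

(1) Suppose that $|z|\le R_0$ on $\mathsf K$. Let $Z^*$ be independent of $Z$ and uniform on $\{R_0\le s_{ij}W_{ij}\le R_0+1,\ 0\le\beta_k\le1\}$. On the event $\{Z\in\mathsf K\}$, replace the blocks of $Z$ by those of $Z^*$ one at a time.

By (1), the path stays in a bounded subset of $\mathcal C\times\mathbb R^p$, on which $\mu$ is bounded below. On this event each point of the path has a bounded density. Lemma 7 gives
$$\mathbb E[\{F(Z)-F(Z^*)\}^2;Z\in\mathsf K]\le C\mathcal D(F).$$
Take $c_F=\mathbb EF(Z^*)$ and apply Jensen's inequality.

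(2) Add $U$ to $\varepsilon Z$ one block at a time. Each point of the path is $\varepsilon Z+U'$, where $U'$ is $U$ with some blocks set to zero, and it lies in $\mathcal C\times\mathbb R^p$ by (1). Given $(\varepsilon,U)$, its density at $z$ is at most
$$
C\rho\big(\{E(z)-E(U')\}/\varepsilon\big)\,\phi\big((\beta-U'_\beta)/\varepsilon\big)\le C\rho(E(z))\,\phi(\beta),
$$
because $\epsilon_0\le\varepsilon\le1/2$ and $U'$ is bounded. Now use (2) and Lemma 7.

(3) By (4), $\Lambda(g,x)\ge c$ whenever $g\in[\epsilon_0,1]$ and $\operatorname{tr}(\Psi\Sigma^{-1})\le4\kappa d$. This bound is uniform in $z$. Let $\mathcal G=\{\chi\le\kappa d\}$. This event has positive probability, is independent of $z$, and implies $\operatorname{tr}(\Psi\Sigma^{-1})\le\kappa d$.

In the Metropolis case, start at $x\in\mathcal G$. Make one accepted move with factor $h\in[1/2,1]$, and then another with factor $g/h$, where $g\in[\epsilon_0,2\epsilon_0]$. Both factors lie in $[\epsilon_0,1]$, and the trace is at most $4\kappa d$ after the first move. So both moves have densities bounded below, and $M^2(x,\cdot)$ dominates $c$ times the law of $\varepsilon\cdot x$. Hence
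$$
\mathcal S(F)=\tfrac12\iint\{F(x)-F(x')\}^2\pi(dx)M^2(x,dx')\ge c\,\pi(\mathcal G)\,\|F(Z)-F(\varepsilon Z)\|^2 .
$$

In the exact case, $\mathcal S(F)=\|F-MF\|^2$ and $MF$ is constant on orbits. Let $x\sim\pi$. On $\mathcal G$, the law of $\varepsilon\cdot x$ is at most $C\pi$, since $\Lambda\ge c$. Therefore
$$\pi(\mathcal G)^{1/2}\|F(Z)-F(\varepsilon Z)\|=\|\{F(x)-F(\varepsilon\cdot x)\}I_{\mathcal G}\|\le C\|F-MF\|.$$

(4) Condition on $\varepsilon$. Put $l=\lceil R\rceil$ and $t_i=1-i(1-\varepsilon)/l$. Let $\bar s$ be the point with $W=(s_{ij})$ and $\beta=0$. Follow the path
$$
Z\to Z+\bar s\to t_1Z+\bar s\to\cdots\to t_lZ+\bar s\to\varepsilon Z,
$$
carrying out each arrow one block at a time. There are at most $CR$ steps. On $\{|Z|\le R\}$, each has length at most one.

Every point $Z'$ of the path is the image of $Z$ under a fixed affine map whose linear part is diagonal, with entries in $[\epsilon_0,1]$. Its $\beta$-part is that of $Z$ multiplied by a number in $[0,1]$. On $\{|Z|\le R\}$ we can also write $Z'=t_iZ+\xi$ for some $i$, where $|\xi|\le C$ and the $W$-part of $\xi$ satisfies the sign condition in (1).

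Thus $Z'\in\mathcal C\times\mathbb R^p$, and $\mu(Z)\le C\mu(Z')$ by (2) and the inequalities of Appendix A. So the law of $Z'$ on this event is at most $C\mu$, and Lemma 7 applies. ∎

### B.4 Proof of Lemma 4

Fix the starting state. Consider a $\mathrm N(m,\tau^2)$ law truncated to a half-line that contains a point $w$. By the standard bound on the normal hazard rate, its density is at most $(1+|w-m|/\tau)/\tau$. The distance of a draw from $m$ is stochastically at most $|w-m|+\tau|N|$, where $N$ is standard normal.

Apply this to each update in step 1, taking $w$ to be the current entry. The output $z'$ of steps 1 and 2 then has a density $k(z')\le C_x(1+|z'|)^{nd}$.

During these two steps $\Sigma$ is fixed. Put
$$Q(z)=\operatorname{tr}(E\Sigma^{-1}E^T)+(\beta-\beta_0)^TV^{-1}(\beta-\beta_0).$$
Under a suitable coupling, each update of an entry increases $Q^{1/2}$ by at most an independent copy of $|N|$. The update of $\beta$ increases $Q$ by at most an independent $\chi^2_p$ variable. So $Q(z')$ is stochastically at most $2Q(z)+2(nd+1)\chi^2_{nd+p}$.

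By (2), $k/\mu\le C_xe^{Q}$. It follows that
$$\int(k/\mu)^{1+\delta}d\mu\le C_x\,\mathbb E\,e^{\delta Q(z')}<\infty\qquad\text{for }\delta=\frac1{8(nd+1)} .$$
Step 3 draws $\Sigma$ from its exact conditional, so $k/\mu$ is the density of $G(x,\cdot)$ with respect to $\pi$. ∎

### B.5 Proof of Lemma 5

By (2), $\beta$ has Gaussian tails. The density of $W$ is at most $C\rho I_{\mathcal C}$. So it suffices to bound $\mathbb P(W\in\mathcal C,|W|>R)$ when $W$ has density proportional to $\rho$. The first claim follows from (T).

For the second claim, note that $n\ge2d+2$. Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $W$, and let $u$ and $v$ be its leading singular vectors. By orthogonal invariance, we may take $u$ and $v$ uniform on their spheres, independent of each other and of the singular values. The joint density of the singular values is proportional to
$$
\prod_k\sigma_k^{n-d}(1+\sigma_k^2)^{-\kappa/2}\prod_{k<l}(\sigma_k^2-\sigma_l^2)\le C\prod_k(1+\sigma_k)^{-(a+2k-1)}. \tag{B1}
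$$

Put $v_0=0$, $\delta=\sigma_2/\sigma_1$ and
$$g_j(v)=\min\Big\{\max_{0\le k\le d}v_k-v_j,\ \ v_j-\min_{0\le k\le d}v_k\Big\}.$$
Each row $W_i$ is within $\sigma_2$ of $\sigma_1u_iv$. Hence $W\in\mathcal C$ forces $|u_i|\,g_{y_i}(v)\le2\delta$ for all $i$.

For almost every $v$, exactly $d-1$ indices $j$ have $g_j(v)>0$. For each of them, select two subjects who chose $j$. The corresponding $2d-2\le n-4$ coordinates of $u$ have a bounded joint density. So, given $v$ and the singular values, the probability that $W\in\mathcal C$ is at most
$$C\prod_{j:\,g_j(v)>0}\min\{1,\delta/g_j(v)\}^2 .$$

By homogeneity, the average of this product over the unit sphere is at most $C$ times its integral over the shell $1\le|v|\le2$. Split $\mathbb R^d$ into finitely many cones on which the $g_j$ are linear. On each cone, the $d-1$ nonzero $g_j$ are linearly independent, because each is the difference between its own coordinate $v_j$ and one of the two extreme coordinates. Since $\int_0^\infty\min\{1,\delta/g\}^2dg=2\delta$, the average is at most $C\delta^{d-1}$.

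Integrating against (B1) gives
$$
\mathbb P(W\in\mathcal C,\sigma_1>R)\le C\int_R^\infty\sigma_1^{-\nu-1}\int_0^{\sigma_1}(1+\sigma_2)^{2d-5-\nu}\,d\sigma_2\,d\sigma_1 .
$$
The inner integral is bounded if $\nu>2d-4$, and is at most $C\sigma_1^{2d-4-\nu}$ if $\nu<2d-4$. In both cases the right side is at most $CR^{-\gamma}$. Finally, $|W|\le\sqrt d\,\sigma_1$. ∎

### B.6 Proof of Lemma 6

Let $(Q_1\ Q_2)$ be a $d\times d$ orthogonal matrix in which $Q_1$ spans the row space of $W^0$. Put $Y_1=WQ_1$ and $Y_2=WQ_2$. Define $\Delta$ and $\Xi$ as in Appendix A, and define $\Gamma$ by $Y_1\Gamma=O_1\Delta$.

For small $\eta$ and $W\in\mathsf B_R$, the singular values of $Y_1$ lie between $cR$ and $CR$, and $|\Delta|\le|Y_2|\le\eta R$. Hence $|\Gamma|\le C\eta$, with $C$ free of $\eta$.

(1) Fix $j$ and put $\zeta=(Q_2-Q_1\Gamma)^Te_j$. Because $W^0$ is a trap, $Q_2^Te_j\ne0$. So $|\zeta|\ge c$ for small $\eta$. For $w\in\mathbb R^{d-m}$, the vector $v=(Q_2-Q_1\Gamma)w$ satisfies
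$$v_j=\zeta^Tw,\qquad |v|\le C|w|,\qquad |Wv|=|\Xi w|.$$
By (3) and (A1),
$$
\mathbb E[\tau_j^2\mid z]\le\frac{C(1+|\beta|^2)}{\zeta^T(I+\Xi^T\Xi)^{-1}\zeta}.
$$
Integrate this against (A2), and use (A3) with $\epsilon=1$. The vector $\zeta$ depends only on $(Y_1,\Delta)$, so a rotation of $\Xi$ turns $\zeta$ into a multiple of $e_1$. With $h(\Xi)^2=1/[(I+\Xi^T\Xi)^{-1}]_{11}$, we obtain
$$
J_R\le CR^{nm-\kappa m}\iint_{|\Delta|\le\eta R}h(\Xi)^2\det(I+\Xi^T\Xi)^{-\kappa/2}\,d\Delta\,d\Xi. \tag{B2}
$$
Now $h(\Xi)^2\le1+|\Xi|^2$ and $a+2m>2$, so the integral over $\Xi$ is finite by (T). The integral over $\Delta$ contributes $CR^{m(d-m)}$. The total exponent is $-m(\nu-d+m)$.

(2) For small $\eta$ we have $\mathsf B_R\subset\mathcal C$. Consider the set where
$$|Y_1-RW^0Q_1|\le\eta R/6,\qquad|\Delta|\le\eta R/6,\qquad|\Xi|\le1 .$$
Its volume is at least $cR^{nm+m(d-m)}$, and $f_R\ge1/2$ on it for large $R$. Each of its points is within distance one of a matrix of rank $m$ and norm at most $CR$. So $\rho(W)\ge cR^{-\kappa m}$ on it by (A1), and the claim follows.

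(3) Let each $W_{i1}$ range over $Ru_i+[0,\eta'R]$, where $\eta'$ is small compared with $\eta$. Let $(W_{ij}-W_{i1})_{j\ge2}$ range over a fixed bounded open set, chosen so that $W_{iy_i}$ is the largest entry of the row when $y_i\ne0$. For large $R$, these matrices lie in $\mathcal C$ and satisfy $f_R\ge1/2$. They fill a volume of at least $cR^n$, and $\rho(W)\ge cR^{-\kappa}$ on them by (A1). Hence $\|f_R\|^2\ge cR^{-\nu}$.

(4) Here $m=1$ and $Q_1=\mathbf 1/\sqrt d$. Put $\xi=Q_2\Gamma^T$, which is orthogonal to $\mathbf 1$. The row $W_i$ is within $|\Xi|$ of $Y_{1i}(Q_1+\xi)$.

Suppose that $W\in\mathsf B_R\cap\mathcal C$ and $y_i=j\ge1$. Then $Y_{1i}\ge cR$ and $W_{ij}\ge W_{ik}$ for all $k$, so $\xi_k-\xi_j\le C|\Xi|/R$. Every $j$ is chosen, and the entries of $\xi$ sum to zero. Thus $|\Gamma|=|\xi|\le C|\Xi|/R$, and hence $|\Delta|\le C|\Xi|$.

This restriction is unaffected by rotations of $\Xi$, so it can be inserted in (B2). We get
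$$
J_R\le CR^{-\nu}\int|\Xi|^{d-1}h(\Xi)^2\det(I+\Xi^T\Xi)^{-\kappa/2}\,d\Xi .
$$
Write $\Xi=(\Xi_1\ \Xi_-)$, where $\Xi_1$ is the first column, and substitute $\Xi_1=(I+\Xi_-\Xi_-^T)^{1/2}w$. The Jacobian is $\det(I+\Xi_-^T\Xi_-)^{1/2}$, and
$$
h^2=1+|w|^2,\qquad \det(I+\Xi^T\Xi)=h^2\det(I+\Xi_-^T\Xi_-),\qquad |\Xi|^2\le(1+|\Xi_-|^2)h^2 .
$$
The last integral is therefore at most
$$
\int_{\mathbb R^{n-1}}(1+|w|^2)^{(d+1-\kappa)/2}dw\ \times\int_{\mathbb R^{(n-1)\times(d-2)}}\frac{(1+|\Xi_-|^2)^{(d-1)/2}}{\det(I+\Xi_-^T\Xi_-)^{(\kappa-1)/2}}\,d\Xi_- .
$$
The first factor is finite because $\nu>d$. The second equals one if $d=2$. Otherwise it is finite by (T), since the degrees of freedom $\nu-d+3$ exceed $d-1$ when $\nu>2d-4$. ∎
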